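\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\arccot}{arccot}

\title{On the expected escape time in Bellman's forest problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider paths that minimize the expected time needed to reach the boundary of a given convex set $K\subset\R^2$, when the starting point and the initial direction are uniformly distributed. Such a path is the best plan, on average, for a hiker who is lost in a forest of known shape. The problem was posed by Bellman in 1956. Treeby and Wang recently solved it for a disc, and conjectured that the straight line is optimal in every regular polygon.

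We prove that the straight line is optimal in the regular $n$-gon if and only if $n\geq4$. In the equilateral triangle it is beaten by an explicit path with one corner. For $n\geq 4$ it is the only minimizer, and it also maximizes the probability of escape by every prescribed time.

The positive statements hold as well for every convex forest that lies between two concentric discs with ratio of radii at most $1.083$. No symmetry or smoothness is required.
\end{abstract}

\section{Introduction}

Let $K\subset\R^2$ be a compact convex set with nonempty interior, called the \emph{forest}. A \emph{path} is a curve $\gamma\colon[0,\infty)\to\R^2$, parameterized by arc length, with $\gamma(0)=0$. Choose a point $X\in K$ and an angle $\theta\in[0,2\pi)$ uniformly and independently, and let $R_\theta$ be the rotation by $\theta$. Put
\[
T_\gamma:=\inf\{t\geq0:\ X+R_\theta\gamma(t)\notin\Int K\},\qquad J_K(\gamma):=\EE\,T_\gamma .
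\]
We call $T_\gamma$ the \emph{escape time}. The straight path $t\mapsto(t,0)$ is denoted by $\gamma_0$.

Bellman~\cite{Bel} asked for the paths that minimize the maximal value of $T_\gamma$, and for those that minimize its expectation. The first question has a large literature; see the survey~\cite{FW}, and~\cite{TD} for a recent exact solution. The following answers are known for the forests that concern us.
\begin{itemize}
\item[(a)] A rhombus with angles $60^\circ$ and $120^\circ$ and longer diagonal $t$ contains a congruent copy of every curve of length $t$ (Gerriets and Poole~\cite{GP}). It follows that $\gamma_0$ minimizes the maximal escape time in a disc and in every regular $n$-gon with $n\geq4$, see~\cite{FW}.
\item[(b)] In the equilateral triangle a zigzag has a smaller maximal escape time than $\gamma_0$ (Besicovitch~\cite{Bes}).
\end{itemize}

Much less is known about the second question, which is our subject.
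\begin{itemize}
\item[(c)] Zalgaller~\cite{Zal} and Finch and Shonder~\cite{FS} studied particular families of paths in a strip. Finch and Shonder also conjectured that $\gamma_0$ minimizes $J_K$ in a disc.
\item[(d)] Treeby and Wang~\cite{TW} proved this conjecture, and its analogue for balls in all dimensions, by means of the Kneser--Poulsen inequalities of Bezdek and Connelly~\cite{BC}.
\end{itemize}
The method of~\cite{TW} is specific to balls, and we know of no other forest for which this problem, with a uniform starting point, has been solved. On the basis of numerical calculations, Treeby and Wang conjectured that $\gamma_0$ minimizes $J_K$ in every regular polygon, the equilateral triangle and the square included.

Theorem~\ref{main} decides the conjecture for every number of sides. It states the following.
\begin{itemize}
\item[(i)] In a regular $n$-gon with $n\geq4$, and in every convex forest that is round enough, $\PP(T_\gamma>t)\geq\PP(T_{\gamma_0}>t)$ for all paths $\gamma$ and all $t$. Thus $\gamma_0$ minimizes $J_K$.
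\item[(ii)] In the equilateral triangle $\gamma_0$ does not minimize $J_K$.
\item[(iii)] In an arbitrary convex forest the inequality of (i) holds for all $t$ below the median length of a random chord.
\end{itemize}

Statement (ii) does not follow from (b), since a path may shorten the worst case and still lose on average. Our path stays straight for about $99\%$ of the side length and only then turns. The gain is very small, which may explain why it was not seen numerically. We do not determine the optimal path for the triangle, nor for the strip.

The main tool for (i) is Lemma~\ref{rhombus}, a quantitative form of the theorem of Gerriets and Poole. A curve may need a longer diagonal to fit into a thinner rhombus, but then it must stay away from the tips. This allows a loss on chords that meet the boundary obliquely to be paid for by a gain on central chords.

Section~\ref{chords} recalls the integral geometry that we use. Section~\ref{not} fixes the notation. Section~\ref{res} gives the main theorem and its proof, followed by the lemmas on which the proof rests.

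\subsection{Random chords}\label{chords}

All facts in this subsection are classical, see~\cite{San}. An oriented line $\ell$ is determined by its direction $\theta\in[0,2\pi)$ and its signed distance $y$ from the origin. The measure $d\ell=d\theta\,dy$ is invariant under motions. If $\ell$ crosses a fixed line at the point with coordinate $x$ and at the angle $a$, then $d\ell=\sin a\,dx\,da$.

Let $h_C$ be the support function of a compact convex set $C$. Cauchy's formula says that the integral of $h_C$ over the unit circle is the perimeter $\per C$. Here a segment of length $c$ has perimeter $2c$. In particular, the oriented lines meeting $C$ have measure $2\per C$. Finally, the length of a closed curve is at least the perimeter of its convex hull.

\section{Notations and definitions}\label{not}

The area, perimeter and diameter of $K$ are denoted by $A$, $L$ and $D$. We write $|E|$ for the area of a set $E$, $B_r$ for the closed disc of radius $r$ centered at the origin, and $x_+=\max(x,0)$. For an oriented line $\ell$, let $\sigma(\ell)$ be the length of the chord $\ell\cap K$. Let $N(t)$ be the measure of the set $\{\ell:\sigma(\ell)>t\}$. The function $N$ is nonincreasing, $N(0)=2L$, and $N(t)>0$ for $t<D$.

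\begin{definition}
The \emph{inclusion measure} of a compact set $C\subset\R^2$ is
\[
m(C):=\int_0^{2\pi}\bigl|\{x:\ x+R_\theta C\subset K\}\bigr|\,d\theta .
\]
The inclusion measure of a segment of length $t$ is denoted by $m_0(t)$.
\end{definition}

\begin{remark}
Since $K$ is convex, $m(C)=m(\conv C)$, and replacing $K$ by $\Int K$ does not change $m$. Hence
\begin{equation}\label{tail}
\PP(T_\gamma>t)=\frac{m(\gamma([0,t]))}{2\pi A},\qquad J_K(\gamma)=\int_0^\infty\PP(T_\gamma>t)\,dt .
\end{equation}
Sliding a segment along each line gives $m_0(t)=\int(\sigma-t)_+\,d\ell$. Therefore
\begin{equation}\label{gain}
m_0(c)-m_0(t)\geq(t-c)N(t)\qquad\text{for }0\leq c\leq t .
\end{equation}
\end{remark}

\begin{definition}
A number $t>0$ is \emph{good} for $K$ if $m(\Gamma)\geq m_0(t)$ for every curve $\Gamma$ of length $t$. It is \emph{strictly good} if, in addition, equality holds only for segments of length $t$.
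\end{definition}

Every $t\geq D$ is good, because $m_0(t)=0$.

\begin{definition}
Let $[PQ]$ be a chord of $K$ of length $\sigma$. Take Cartesian coordinates $(u,w)$ with $P=(0,0)$ and $Q=(\sigma,0)$. Let $\tau_1,\tau_2\geq0$. We say that the chord \emph{has slopes $(\tau_1,\tau_2)$ up to height $b$} if
\[
\{(u,w):\ \tau_1|w|\leq u\leq\sigma-\tau_2|w|,\ |w|\leq b\}\subset K .
\]
The number $(\tau_1+\tau_2)/2$ is the \emph{mean slope}. If the inclusion holds with $b=\infty$, the chord \emph{carries the kite} $(\tau_1,\tau_2)$. The kite $(\tau,\tau)$ is called the \emph{$\tau$-rhombus}.
\end{definition}

\begin{remark}
Let $K$ be a polygon. The \emph{coordinates of a side} are Cartesian coordinates $(x,z)$ with origin at the midpoint of that side, in which the side lies on the axis $z=0$ and $K\subset\{z\geq0\}$. The two vertices of the kite $(\tau_1,\tau_2)$ other than $P$ and $Q$ have heights
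\begin{equation}\label{apex}
z=\frac{\tau_2z_P+\tau_1z_Q\pm|x_P-x_Q|}{\tau_1+\tau_2}.
\end{equation}
The chord carries the kite exactly when these numbers are nonnegative for every side.
\end{remark}

For $n\geq5$ and $\tau>\cot(2\pi/n)$ we put
\[
d_n(\tau):=\frac{\sqrt{1+\tau^2}}{\tau-\cot(2\pi/n)} .
\]

\section{Results}\label{res}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $K$ be a convex forest.
\begin{itemize}
\item[(i)] Suppose that $K$ is a regular $n$-gon with $n\geq4$, or that $B_r\subset K\subset B_{1.083r}$ for some $r>0$. Then for every path $\gamma$ and every $t\geq0$
\begin{equation}\label{dom}
\PP(T_\gamma>t)\geq\PP(T_{\gamma_0}>t).
\end{equation}
Consequently $J_K(\gamma)\geq J_K(\gamma_0)$, with equality only if $\gamma$ is straight on $[0,D]$.
\item[(ii)] Suppose that $K$ is an equilateral triangle of height $1$. Let $\gamma$ go straight for the distance $1/\cos29^\circ$, turn by $15^\circ$, and then go straight again. Then $J_K(\gamma)<J_K(\gamma_0)$.
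\item[(iii)] For arbitrary $K$, inequality~\eqref{dom} holds whenever $N(t)\geq L$.
\end{itemize}
\end{theorem}

\begin{proof}
Item (ii) is Lemma~\ref{triangle}. Item (iii) follows from~\eqref{tail} and Corollary~\ref{median}.

For (i) it suffices, by~\eqref{tail}, to show that every $t$ is good and that all $t<D$ close to $D$ are strictly good. Indeed, a path that is not straight on $[0,D]$ is not straight on $[0,t]$ when $t$ is close to $D$.

The square is treated in Lemma~\ref{square}. Call $K$ \emph{round} if, after scaling, $B_1\subset K\subset B_{1.083}$. Since $1/\cos(\pi/8)<1.083$, regular $n$-gons with $n\geq8$ are round. For a round forest we use the bounds $A\leq\pi\cdot1.083^2$ and $L\leq2\pi\cdot1.083$. For $n=5,6,7$ we let $B_1$ be the inscribed disc. Then the side is $s_n=2\tan(\pi/n)$, and $L=2A=ns_n$. Numerically,
\[
s_5=1.45308\ldots,\qquad s_6=1.15470\ldots,\qquad s_7=0.96314\ldots
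\]

\emph{Step 1. Small $t$.} A line at distance less than $\sqrt{1-t^2/4}$ from the origin has $\sigma>t$. So $N(t)\geq4\pi\sqrt{1-t^2/4}$. This is at least $L$ for $t\leq1.68$ if $K$ is round or $n=7$, and for $t\leq1.66$ if $n=6$. If $n=5$, Lemma~\ref{pentmedian} gives $N(t)\geq L$ for $t\leq1.77<1.22s_5$. All these $t$ are good by Corollary~\ref{median}.

\emph{Step 2. Large $t$.} Lemma~\ref{carry} shows that every chord longer than $t$ carries
\begin{itemize}
\item the $1.73$-rhombus, if $K$ is round and $t\geq1.995$;
\item the $1.7$-rhombus, if $n=7$ and $t\geq1.88$, or if $n\in\{5,6\}$ and $t\geq2.1$;
\item the $\sqrt3$-rhombus, if $n=6$ and $t\geq2$.
\end{itemize}
By Proposition~\ref{criterion} with $\tau=\sqrt3$, all these $t$ are good. In the first two cases they are strictly good when $t<D$, and the stated thresholds are smaller than $D$.

If $n=5$ and $t\geq1.94>s_5d_5(2)$, Lemma~\ref{pentkite} gives every chord longer than $t$ a kite with slopes at most $2$ and mean slope $1.6$. So $t$ is good by Proposition~\ref{criterion} with $\tau=2$.

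\emph{Step 3. Intermediate $t$.} We apply Lemma~\ref{central} with the parameters $\tau,\lambda_0,b,y_0$ in the table. The last four columns are rounded in the indicated directions.
\[
\begin{array}{c|c|cccc|cc|cc}
K&t&\tau&\lambda_0&b&y_0&\bar g\leq&f\geq&f\bar g+(1-f)\lambda_0\leq&\frac{4\tau}{1+\tau^2}\geq\\[2pt]\hline
\text{round}&[1.68,\,1.80]&2.66&2.66&0.53&0.43&0.90&0.79&1.27&1.31\\
\text{round}&[1.80,\,1.90]&2.27&2.27&0.56&0.31&0.72&0.57&1.39&1.47\\
\text{round}&[1.90,\,1.97]&1.98&1.98&0.58&0.17&0.59&0.31&1.55&1.60\\
\text{round}&[1.97,\,1.995]&1.80&1.80&0.58&0.07&0.51&0.12&1.65&1.69\\
n=7&[1.68,\,1.88]&2.17&2.17&0.55&0.34&0.66&0.63&1.22&1.52\\
n=6&[1.66,\,1.88]&2.37&2.37&0.55&0.34&0.69&0.61&1.35&1.43\\
n=5&[1.77,\,1.85]&2.70&1.95&0.54&0.37&0.77&0.63&1.21&1.30\\
n=5&[1.85,\,1.94]&2.30&1.75&0.57&0.24&0.63&0.41&1.30&1.46
\end{array}
\]
Condition 1 of Lemma~\ref{central} need only be checked at the left end of each interval. It follows from Lemma~\ref{carry} in the first six rows and from Lemma~\ref{pentkite} in the last two. Condition 2 holds because $(R-k(y_0))/b<1.6$ in every row, where $R=1.083$ or $R=1/\cos(\pi/n)$. Condition 3 is read off the table.

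\emph{Step 4. The hexagon with $1.88\leq t<2$.} This is the only case left. Take
\[
y_0=\sqrt{1-t^2/4}\in(0,\,0.342),\qquad \tau=\lambda_0=\sqrt3+\frac{y_0}{2},\qquad b=0.58 .
\]
Then $(\sqrt3\tau-1)^2<5.3$, and hence
\[
(\sqrt3\tau-1)^2-(1+\tau^2)=\sqrt3\,y_0+\frac{y_0^2}{2}\geq y_0^2(\sqrt3\tau-1)^2 .
\]
This says that $s_6d_6(\tau)=2\sqrt{1+\tau^2}/(\sqrt3\tau-1)\leq t$, so Lemma~\ref{carry} gives condition 1. Also $(R-k(y_0))/b<1.6$, $\bar g<0.73$ and $f>1.8y_0$. Therefore $f\bar g+(1-f)\tau<\tau-1.8y_0$. On the other hand,
\[
\tau-\frac{4\tau}{1+\tau^2}=(\tau-\sqrt3)\,\frac{\tau(\tau+\sqrt3)}{1+\tau^2}\leq2(\tau-\sqrt3)=y_0 .
\]
Thus condition 3 holds, and $t$ is good.
\end{proof}

\begin{corollary}
The straight path minimizes the expected escape time from the regular $n$-gon if and only if $n\geq4$. For these $n$ it minimizes $\EE\,\varphi(T_\gamma)$ for every nonnegative nondecreasing function $\varphi$, as well as every quantile of $T_\gamma$.
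\end{corollary}

The rest of the paper supplies the lemmas.

\subsection{Lemmas}

\begin{lemma}\label{perimeter}
If $C_0\subset C_1$ are compact convex sets, then $m(C_0)-m(C_1)\leq L\,(\per C_1-\per C_0)$.
\end{lemma}

\begin{proof}
If convex polygons decrease to $K$, then their perimeters and the corresponding inclusion measures converge to those of $K$. So assume that $K$ is a polygon, with side lengths $l_j$ and outer normals $\nu_j$.

For $\xi\in[0,1]$ put $C_\xi=(1-\xi)C_0+\xi C_1$ and
\[
E_\xi:=\{x:\ x+C_\xi\subset K\}=\{x:\ x\cdot\nu_j\leq p_j(\xi)\text{ for all }j\},\qquad p_j(\xi):=h_K(\nu_j)-h_{C_\xi}(\nu_j).
\]
The functions $p_j$ are affine and nonincreasing. Consider the set $E_\xi\cap\{x\cdot\nu_j=p_j(\xi)\}$. Its translate by a point of $C_\xi$ that is extreme in the direction $\nu_j$ lies in the $j$-th side of $K$. Hence it has length at most $l_j$.

Let $x\in E_0\setminus E_1$, and take the largest $\xi$ with $x\in E_\xi$. Then $x\cdot\nu_j=p_j(\xi)$ for some $j$ such that $p_j$ is not constant. By Fubini's theorem,
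\[
|E_0|-|E_1|\leq\sum_jl_j\bigl(h_{C_1}(\nu_j)-h_{C_0}(\nu_j)\bigr).
\]
Apply this to $R_\theta C_0$ and $R_\theta C_1$, integrate over $\theta$, and use Cauchy's formula.
\end{proof}

\begin{corollary}\label{median}
If $N(t)\geq L$, then $t$ is good.
\end{corollary}

\begin{proof}
Let $\Gamma$ have length $t$, and let $C_0$ be the segment between its ends, of length $c$. Closing the curve by $C_0$ shows that $\per\conv\Gamma\leq t+c$. Lemma~\ref{perimeter} and~\eqref{gain} give
\[
m(\Gamma)\geq m_0(c)-L(t-c)\geq m_0(t)+(N(t)-L)(t-c)\geq m_0(t).\qedhere
\]
\end{proof}

For $\tau=\sqrt3$ the next lemma is the theorem of Gerriets and Poole~\cite{GP}.

\begin{lemma}\label{rhombus}
Let $\tau\geq\sqrt3$ and $\mu=4/(1+\tau^2)$. For every curve $\Gamma$ of length $t$ there are Cartesian coordinates $(u,w)$ and a number $H$ such that
\[
|u|+\tau|w|\leq\frac H2\quad\text{and}\quad|w|\leq0.29\,t\quad\text{on }\Gamma,
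\qquad\qquad(1-\mu)H_0+\mu H\leq t .
\]
Here $H_0\leq H$ is the length of the projection of $\Gamma$ to the $u$-axis.
\end{lemma}

\begin{proof}
Write $\tau=\cot\beta$. Then $0<\beta\leq30^\circ$ and $\mu=4\sin^2\beta\leq1$. Parameterize $\Gamma$ by arc length, and put $v=\Gamma(t)-\Gamma(0)$ and $c=|v|$. If $v=0$, assign to it an arbitrary direction. For a unit vector $\nu$ let $W(\nu)$ be the width of $\Gamma$ in the direction $\nu$. Closing the curve by a segment, we see that
\begin{equation}\label{width}
2W(\nu)\leq\int_0^t|\nu\cdot\Gamma'|\,ds+|\nu\cdot v| .
\end{equation}

Let $e$ run over the arc of unit vectors that make an angle at most $\beta$ with $v$. Put
\[
\nu_\pm=e\sin\beta\pm e^\perp\cos\beta,\qquad H=\frac{\max(W(\nu_+),W(\nu_-))}{\sin\beta}.
\]
Note that $\nu_\pm\cdot v\geq0$ and $e\cdot v\geq0$. The curve lies in two strips of width $H\sin\beta$ with normals $\nu_\pm$. Their intersection is the rhombus $|u|+\tau|w|\leq H/2$, in coordinates whose $u$-axis is parallel to $e$. We will choose $e$ so that
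\begin{equation}\label{two}
H\leq\frac{t}{2\sin\beta},\qquad(1-\mu)H_0+\mu H\leq t .
\end{equation}
This is enough, since the first inequality gives $|w|\leq t/(4\cos\beta)<0.29t$.

\emph{Case 1. For some $e$ in the arc, $W(\nu_+)=W(\nu_-)$.} Let $\alpha(s)$ be the angle from $e$ to $\Gamma'(s)$, so that $e\cdot v=\int\cos\alpha\,ds$. Add the inequalities~\eqref{width} for $\nu_+$ and $\nu_-$, and also apply~\eqref{width} to $e$. We obtain
\[
H\leq\frac12\int_0^t\bigl(\max(|\cos\alpha|,\tau|\sin\alpha|)+\cos\alpha\bigr)ds,\qquad
H_0\leq\frac12\int_0^t\bigl(|\cos\alpha|+\cos\alpha\bigr)ds .
\]
The first integrand is at most $\sqrt{1+\tau^2}=1/\sin\beta$. Moreover,
\[
(1-\mu)H_0+\mu H\leq\int_0^t\max\Bigl(|\cos\alpha|,\ \frac{(2-\mu)|\cos\alpha|+\mu\tau|\sin\alpha|}{2}\Bigr)ds\leq t,
\]
because $(2-\mu)^2+\mu^2\tau^2=4$. This proves~\eqref{two}.

\emph{Case 2. The difference $W(\nu_-)-W(\nu_+)$ does not vanish on the arc.} By symmetry assume that it is positive. Let $e$ be the end of the arc at which $\nu_-\cdot v=0$. Then $\nu_+\cdot v=c\sin2\beta$. By Minkowski's inequality, $(\int|\nu_-\cdot\Gamma'|\,ds)^2+c^2\leq t^2$. Thus~\eqref{width} gives
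\[
c\sin2\beta\leq W(\nu_+)<W(\nu_-)\leq\tfrac12\sqrt{t^2-c^2}.
\]
The first inequality in~\eqref{two} follows. We also get $c\leq t/q$, where
\[
q^2:=1+4\sin^22\beta=1+4\mu-\mu^2 .
\]
Now $\mu H=4W(\nu_-)\sin\beta$. Since $e\cdot\nu_-=\sin\beta$, we have
\[
|(1-\mu)e\pm4\nu_-\sin\beta|^2\leq(1-\mu)^2+4\mu+2\mu(1-\mu)=q^2 .
\]
Applying~\eqref{width} to $e$ and to $\nu_-$ yields
\[
(1-\mu)H_0+\mu H\leq\frac{qt+(1-\mu)c}{2}\leq\frac t2\Bigl(q+\frac{1-\mu}{q}\Bigr).
\]
The right-hand side is at most $t$ exactly when $(q-1)^2\leq\mu$. This holds, because $q\geq1$ and
\[
(1+\sqrt\mu)^2-q^2=\sqrt\mu\,(1-\sqrt\mu)^2(2+\sqrt\mu)\geq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{criterion}
Let $t<D$ and $\tau\geq\sqrt3$. Suppose that every chord longer than $t$ is assigned, in a measurable way, slopes $\tau_1,\tau_2\in[0,\tau]$ that it has up to height $0.29t$. Let
\[
\bar\lambda:=\frac1{N(t)}\int_{\{\sigma>t\}}\frac{\tau_1+\tau_2}{2}\,d\ell .
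\]
If $\bar\lambda\leq4\tau/(1+\tau^2)$, then $t$ is good. If this inequality is strict, then $t$ is strictly good.
\end{proposition}

\begin{proof}
Let $\Gamma$ have length $t$, and take the coordinates given by Lemma~\ref{rhombus}. Put $a_\pm=\max_\Gamma(\pm u)$, so that $a_++a_-=H_0$. For $\lambda\in[0,\tau]$, every point of $\Gamma$ satisfies
\[
\pm u+\lambda|w|\leq F_\pm(\lambda):=\Bigl(1-\frac\lambda\tau\Bigr)a_\pm+\frac\lambda\tau\cdot\frac H2 .
\]

A position of $\Gamma$ is specified by the oriented line $\ell$ on which the $u$-axis is placed and by a shift along $\ell$. The measure in the definition of $m$ is $d\ell$ times the length measure on shifts.

Suppose that $\sigma(\ell)>t$, and that $\ell$ enters $K$ at the end with slope $\tau_1$. Then $\Gamma$ lies in $K$ for all shifts between $F_-(\tau_1)$ and $\sigma-F_+(\tau_2)$. So the admissible shifts have measure at least $\sigma-F_-(\tau_1)-F_+(\tau_2)$; this is trivially true if the last number is negative. For the opposite orientation of $\ell$ the two slopes are interchanged. The average of the two bounds is
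\[
\sigma-H_0-\frac{\tau_1+\tau_2}{2\tau}\,(H-H_0).
\]
Integrating over $\{\sigma>t\}$, we get
\[
m(\Gamma)\geq m_0(t)+N(t)\Bigl(t-H_0-\frac{\bar\lambda}{\tau}(H-H_0)\Bigr).
\]
The bracket is nonnegative by Lemma~\ref{rhombus}, since $\bar\lambda/\tau\leq\mu$. If $\bar\lambda/\tau<\mu$, it can vanish only when $H=H_0=t$. In that case $\Gamma$ is a segment of length $t$.
\end{proof}

\begin{lemma}\label{central}
Let $B_1\subset K\subset B_R$. Let $t<2$, $\tau\geq\sqrt3$, $b\geq0.29t$ and $0<y_0\leq\min(\sqrt{1-t^2/4},\,1-b)$. Put
\[
k(y):=\sqrt{1-(y+b)^2},\qquad g(y):=\frac{\sqrt{A/\pi-y^2}-k(y)}{b},\qquad
\bar g:=\frac{g(0)+g(y_0)}{2},\qquad f:=\frac{4\pi y_0}{L}.
\]
Then $t$ is good, provided that the following hold for some $\lambda_0$.
\begin{enumerate}
\item Every chord longer than $t$ carries a kite with both slopes at most $\tau$ and mean slope at most $\lambda_0$, chosen in a measurable way.
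\item $(R-k(y_0))/b\leq\tau$.
\item $\bar g\leq\lambda_0$ and $f\bar g+(1-f)\lambda_0\leq4\tau/(1+\tau^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{median} we may assume that $N(t)\leq L$. Call a line \emph{central} if its distance $y$ from the origin is less than $y_0$. Central lines have $\sigma>t$ and total measure $4\pi y_0$. So they make up a fraction at least $f$ of the set $\{\sigma>t\}$. For all other chords we keep the kites from condition 1.

On a central line, take coordinates $(u,w)$ with origin at the foot of the perpendicular from the center. Let the chord be $[-u_1,u_2]$; then $k(y)\leq u_i\leq R$. The four points $(\pm k(y),\pm b)$ lie in $B_1$. By convexity, the chord has the slopes
\[
\tau_i=\frac{u_i-k(y)}{b}
\]
up to height $b$. They belong to $[0,\tau]$ by condition 2, and their mean is $(\sigma/2-k(y))/b$.

Let $\rho$ be the radial function of $K$. Fix $y$ and average over a uniform direction $\theta$. By Fubini's theorem and Jensen's inequality,
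\[
\EE\,\sigma=\int_\R\PP\bigl(\rho(\theta)\geq\sqrt{u^2+y^2}\bigr)\,du
=2\,\EE\sqrt{\rho^2-y^2}\leq2\sqrt{A/\pi-y^2}.
\]
So the average mean slope at distance $y$ is at most $g(y)$.

The function $g$ is convex on $[0,y_0]$. Indeed, $-\frac{d^2}{dy^2}\sqrt{r^2-y^2}=r^2(r^2-y^2)^{-3/2}$ increases with $y\geq0$ and decreases with $r$, and $A/\pi\geq1$. Hence the average mean slope of the central lines is at most $\bar g$. Therefore $\bar\lambda\leq f\bar g+(1-f)\lambda_0$, and Proposition~\ref{criterion} applies.
\end{proof}

\begin{lemma}\label{carry}
Let $\tau\geq1.7$.
\begin{enumerate}
\item Suppose that $B_1\subset K\subset B_R$ with $R=1.083$, that $1.1\leq t\leq2R$, and that
\[
\sqrt{R^2-t^2/4}+\frac{t}{2\tau}\leq1 .
\]
Then every chord of length at least $t$ carries the $\tau$-rhombus.
\item In the regular $n$-gon with unit side, $n=5,6,7$, every chord longer than $d_n(\tau)$ carries the $\tau$-rhombus.
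\item In the regular heptagon with unit side, every chord longer than $1.94$ carries the $1.7$-rhombus.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1. The midpoint of a chord of length $\sigma$ is at distance at most $\sqrt{R^2-\sigma^2/4}$ from the origin. So the other two vertices of the rhombus are at distance at most $\sqrt{R^2-\sigma^2/4}+\sigma/(2\tau)$. This function decreases for $\sigma\geq2R/\sqrt{1+\tau^2}$, in particular for $\sigma\geq1.1$. Thus both vertices lie in $B_1$.

Item 2. Put $\kappa=\cot(2\pi/n)$. In the coordinates of any side, $K\subset\{|x|\leq\frac12+\kappa z\}$. For a chord $[PQ]$ write $\Delta=|x_P-x_Q|$ and $Z=z_P+z_Q$. If the chord does not carry the $\tau$-rhombus, then by~\eqref{apex} there is a side for which
\begin{equation}\label{fail}
\tau Z<\Delta\leq1+\kappa Z,\qquad\text{and hence}\qquad Z<\frac1{\tau-\kappa},\quad\Delta<\frac\tau{\tau-\kappa}.
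\end{equation}
This deduction is valid for every $\tau>\kappa$. It gives $|PQ|\leq\sqrt{\Delta^2+Z^2}<d_n(\tau)$.

Item 3. Suppose that~\eqref{fail} holds with $\tau=1.7$ and $\kappa=0.79747\ldots$, and let $z_P\leq z_Q$. Then $\Delta<1.8837$. The heptagon lies in the strip $|x|\leq\frac12+\cos(2\pi/7)<1.1235$, so $\Delta\leq1.6235+\kappa z_P$. Consequently
\[
0\leq z_Q-z_P=Z-2z_P\leq\frac{\Delta}{1.7}-\frac{2}{\kappa}(\Delta-1.6235)_+ .
\]
For $\Delta\leq1.6235$ this gives $|PQ|<1.89$. On $[1.6235,\,1.8837]$ the resulting bound for $|PQ|$ is a convex function of $\Delta$. At the right end it is less than $\sqrt{1.8837^2+0.456^2}<1.94$.
\end{proof}

In the pentagon, rhombi give too weak a bound. We use the fact that a long chord cannot be very oblique at both ends.

\begin{lemma}\label{pentkite}
Let $K$ be the regular pentagon with unit side, and let $\tau\in\{2,\,2.3,\,2.7\}$. Every chord longer than $d_5(\tau)$ carries the $1.6$-rhombus or, for a suitable order of its ends, the kite $(\tau,1.2)$.
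\end{lemma}

\begin{proof}
Here $\kappa=\cot72^\circ=0.32491\ldots$ Suppose that $[PQ]$ does not carry the $1.6$-rhombus. By~\eqref{fail}, in the coordinates of some side,
\[
1.6Z<\Delta,\qquad Z<0.785,\qquad\Delta<1.255 .
\]
By symmetry we may assume that $z_P\leq z_Q$ and $x_P<x_Q$. Take the kite with slope $\tau$ at $P$ and slope $1.2$ at $Q$. We show that it lies in the trapezoid
\[
\{|x|\leq\tfrac12+\kappa z,\ 0\leq z\leq\sin72^\circ\}\subset K .
\]

\emph{Lateral sides.} The chord makes an angle less than $\arccot1.6$ with the $x$-axis. Each edge of the kite makes an angle at most $\arccot1.2$ with the chord. These two angles add up to less than $72^\circ$, since the cotangent of their sum is $0.92/2.8>\kappa$. Hence, on the kite, $x-\kappa z$ is maximal at $Q$ and $-x-\kappa z$ is maximal at $P$. Both maxima are at most $\frac12$.

\emph{Upper side.} By~\eqref{apex}, the height of the kite is at most $(0.785\tau+1.255)/(\tau+1.2)<0.9<\sin72^\circ$.

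\emph{Lower side.} If the kite crossed the line $z=0$, we would have $1.2z_P+\tau z_Q<\Delta\leq1+\kappa Z$. Then $(z_P,z_Q)$ would lie in the triangle with vertices
\[
(0,0),\qquad\Bigl(0,\frac1{\tau-\kappa}\Bigr),\qquad\frac{(1,1)}{\tau+1.2-2\kappa}.
\]
We have $|PQ|\leq\sqrt{(1+\kappa Z)^2+(z_Q-z_P)^2}$, and the right-hand side is convex in $(z_P,z_Q)$. Its values at the three vertices are $1$, $d_5(\tau)$ and $(\tau+1.2)/(\tau+1.2-2\kappa)$. For each of the three values of $\tau$ the second number is the largest. This contradicts $|PQ|>d_5(\tau)$.
\end{proof}

\begin{lemma}\label{pentmedian}
In the regular pentagon with unit side, $N(1.22)>L$.
\end{lemma}

\begin{proof}
Put $t=1.22$ and use the coordinates of a side. Let $l(a)$ be the length of the set of $x\in[-\frac12,\frac12]$ such that $(x+t\cos a,\,t\sin a)\in K$. Counting lines by their point of entry and using symmetry, we get
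\[
N(t)=10\int_0^{\pi/2}l(a)\sin a\,da .
\]
For $0\leq z\leq\sin72^\circ$ the pentagon is given by $|x|\leq\frac12+z\cot72^\circ$. Above this height it is given by $|x|\leq1+\frac{\sqrt5}{2}-z\cot36^\circ$. Let $\eta=\arcsin(t^{-1}\sin72^\circ)=51.219\ldots^\circ$. Then
\begin{align*}
l(a)&=l_1(a):=1-t\cos a+t\cot72^\circ\sin a&&\text{on }[72^\circ-\eta,\,\eta],\\
l(a)&=l_2(a):=\tfrac{3+\sqrt5}{2}-t\cos a-t\cot36^\circ\sin a&&\text{on }[\eta,\,\eta+36^\circ].
\end{align*}
The interval $[\eta+36^\circ,90^\circ]$ has length less than $0.05$ in radians. On it the upper left side cuts off an additional length, which is less than $0.062$. Elementary integration gives
\[
\int_{72^\circ-\eta}^{\eta}l_1\sin a\,da=0.0889\ldots,\qquad\int_\eta^{90^\circ}l_2\sin a\,da=0.4222\ldots
\]
Thus $N(t)>10\,(0.0889+0.4222-0.0031)>5=L$.
\end{proof}

\begin{lemma}\label{square}
In the unit square every $t$ is good, and every $t\in[1,\sqrt2)$ is strictly good.
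\end{lemma}

\begin{proof}
Let $\Gamma$ be a curve of length $t$. Let $W_1(\theta)$ be its width in the direction $\theta$, and put $W_2(\theta)=W_1(\theta+\pi/2)$. Then
\[
m(\Gamma)=\int_0^{2\pi}(1-W_1)_+(1-W_2)_+\,d\theta ,
\]
and the integrand has period $\pi/2$. For $t\leq1$ this gives $m_0(t)=2\pi-8t+2t^2$. So $N(t)=8-4t>L$ for $t<1$, and these $t$ are good by Corollary~\ref{median}.

Let $1\leq t<\sqrt2$. Each width is at most the total variation of the corresponding coordinate. Minkowski's inequality therefore gives the well-known bound $W_1^2+W_2^2\leq t^2$ (cf.~\cite{SW}), with equality only for a segment.

Let $\psi(\theta)\in[0,\pi/2]$ be the polar angle of the vector $(W_1,W_2)$. At a point of differentiability, $W_1'$ is the transverse component of the vector joining two points of $\Gamma$ that realize $W_1$. Thus $|W_1'|\leq W_2$, and in the same way $|W_2'|\leq W_1$. It follows that
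\[
|\psi'|=\frac{|W_1W_2'-W_2W_1'|}{W_1^2+W_2^2}\leq1 .
\]
Since $\psi(\theta+\pi/2)=\pi/2-\psi(\theta)$, there is $\theta_0$ with $\psi(\theta_0)=\pi/4$. Then $|\psi(\theta_0+\vartheta)-\pi/4|\leq|\vartheta|$.

Consider $\Phi(\psi)=(1-t\cos\psi)_+(1-t\sin\psi)_+$ on $[0,\pi/2]$. It is positive on an interval centered at $\pi/4$ and vanishes outside. On that interval it equals $1-t\zeta+t^2(\zeta^2-1)/2$, where $\zeta=\cos\psi+\sin\psi$. This expression increases with $\zeta$, because $t\zeta\geq1$. So $\Phi$ is a nonincreasing function of $|\psi-\pi/4|$. We conclude that
\[
m(\Gamma)\geq4\int_{-\pi/4}^{\pi/4}\Phi(\psi(\theta_0+\vartheta))\,d\vartheta
\geq4\int_{-\pi/4}^{\pi/4}\Phi(\pi/4+\vartheta)\,d\vartheta=m_0(t).
\]
The first inequality is strict unless $\Gamma$ is a segment of length $t$.
\end{proof}

Finally we turn to the triangle. Its longest chords run along the sides. A hiker who has walked straight for almost a full side length is therefore very close to one of the sides, and can profit from turning.

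\begin{lemma}\label{triangle}
The path $\gamma$ of Theorem~\ref{main}(ii) satisfies $J_K(\gamma)<J_K(\gamma_0)$.
\end{lemma}

\begin{proof}
Let $\nu_1,\nu_2,\nu_3$ be the outer normals of the triangle, written in the frame of the path. Let $S(t)=\sum_j\max_{s\leq t}\nu_j\cdot\gamma(s)$. The starting points that have not escaped by time $t$ form an equilateral triangle of height $(1-S(t))_+$. So $J_K(\gamma)$ is the average, over all orientations, of
\[
\int_0^\infty(1-S(t))_+^2\,dt .
\]

Let the path start in the direction $0^\circ$. For almost every orientation exactly one normal is within $30^\circ$ of one of the directions $\pm90^\circ$. If this direction is $-90^\circ$, reflect the whole picture. We may then assume that the normals have directions
\[
90^\circ-\vartheta,\qquad-30^\circ-\vartheta,\qquad210^\circ-\vartheta,
\]
with $\vartheta$ uniform in $(-30^\circ,30^\circ)$. The path turns by $\alpha=\pm15^\circ$, with an independent uniform sign.

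For the straight path,
\[
S(t)=t(\sin\vartheta)_++t\cos(30^\circ+\vartheta)=t\cos(30^\circ-|\vartheta|).
\]
The two paths agree up to the time $a=1/\cos29^\circ$. The number $\delta:=1-a\cos(30^\circ-|\vartheta|)$ is positive only for $|\vartheta|<1^\circ$, so only these $\vartheta$ contribute after time $a$.

For the bent path, estimate the term with $\nu_2$ by the current endpoint, and the other two terms by their values at time $a$. This gives
\[
S(a+s)\geq S(a)+vs,\qquad v=\cos(30^\circ+\vartheta+\alpha).
\]
If $\alpha=15^\circ$ and $\vartheta>0$, use the current endpoint for $\nu_1$ as well. This adds $\sin(\alpha+\vartheta)$ to $v$. For fixed $|\vartheta|$, the four equally likely choices of signs give the rates
\[
\begin{array}{c|cc}
v&\vartheta>0&\vartheta<0\\\hline
\alpha=15^\circ&\cos(15^\circ-|\vartheta|)&\cos(45^\circ-|\vartheta|)\\
\alpha=-15^\circ&\cos(15^\circ+|\vartheta|)&\cos(15^\circ-|\vartheta|)
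\end{array}
\]
In each case the contribution of the times after $a$ is at most $\int_0^\infty(\delta-vs)_+^2\,ds=\delta^3/(3v)$. For the straight path it is exactly $\delta^3/(3\cos(30^\circ-|\vartheta|))$. For $|\vartheta|<1^\circ$ the sum of the four values of $1/v$ is at most
\[
\frac{3}{\cos16^\circ}+\frac{1}{\cos45^\circ}<4.54<4.57<\frac{4}{\cos29^\circ}\leq\frac{4}{\cos(30^\circ-|\vartheta|)} .
\]
Hence $J_K(\gamma)<J_K(\gamma_0)$.
\end{proof}

\end{document}
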